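# Early Stopped Particle Flows For Statistical Deconvolution Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

A popular way of fitting a probability distribution to data is to move a cloud of particles down the gradient of a kernel discrepancy, the maximum mean discrepancy (MMD). The mean-field limit of this procedure is a nonlinear transport equation, and its energy is not geodesically convex. Convergence results have recently been obtained for exactly known targets. In applications the target is known only through a sample, often a noisy one, and it has been an open question how accurate the method then is.

We answer this question for density estimation and mildly ill-posed deconvolution on the torus. We prove that the flow, with no penalty and no added noise, attains the minimax rate over Sobolev classes of positive densities when it is stopped early. There is no saturation in the smoothness of the truth, and the kernel does not change with the sample size. The result holds locally for every sufficiently smooth Sobolev-type kernel. For a small fixed bandwidth, and two more derivatives of the truth, it holds from any initial density in the class. Polynomially many particles and gradient steps suffice, and the particle cloud itself is then minimax in Wasserstein distance, apart from some low dimensional cases.

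## 1 Introduction

In generative modelling, and in statistical inverse problems whose unknown is a probability measure, a distribution is often represented by particles which are moved so as to reduce a data misfit. When the misfit is a squared MMD [14], the many-particle limit is the MMD gradient flow of [1]. The method needs no grid, and it preserves positivity and mass. Our aim is to determine its statistical accuracy.

We study the deconvolution problem
$$Y_i=X_i+\eta_i,\qquad i=1,\dots,n,\tag{1.1}$$
on the torus $\mathbb T^d$. The $X_i$ are independent draws from an unknown density $f$. The errors $\eta_i$ are i.i.d., independent of the $X_i$, and have a known law $a$ whose Fourier coefficients decay like $|\xi|^{-\beta}$. Direct density estimation is the case $a=\delta_0$, $\beta=0$. If $f$ has Sobolev smoothness $\gamma$, the minimax rate in $L^2$ is $n^{-\gamma/(2\gamma+2\beta+d)}$; see [12, 22]. Linear iterations, such as those of Landweber and iterated Tikhonov type, reach such rates by early stopping [3, 11]. Their analysis rests on spectral calculus, which is unavailable for a nonlinear transport equation.

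The closest earlier work is that of Chizat, Colombo, Colombo and Fernández-Real [7]. For Riesz kernels of order $s>1$, and an exactly known positive target in $H^{\gamma+s}$, they prove local convergence at the $L^2$ rate $t^{-\gamma/(2s-2)}$. Their method combines a Łojasiewicz inequality with higher order energy estimates, and we follow that plan. Their theorem does not cover an empirical target, and the $s$ additional derivatives which it requires would rule out a minimax rate. Modified discrepancies with better convergence properties are proposed in [6, 21]. Energy and Coulomb kernels, and their particle approximations, are treated in [10, 16, 20]. Crucinio, De Bortoli, Doucet and Johansen [9] apply a Wasserstein gradient flow to deconvolution; they add an entropy penalty and prove convergence to the minimizer of the penalized functional. To our knowledge, none of these works gives a minimax rate in $n$.

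In this paper we prove that the unpenalized flow, driven by the data (1.1) and stopped at an explicit time, is minimax optimal. The main estimate bounds each dyadic frequency block of the evolving density by an envelope adapted to the stopping time. It loses no derivatives of $f$, and it tolerates data which are only a distribution. We then remove the need for a good initial guess, and pass to the algorithm with finitely many particles and steps.

Section 2 introduces the flow and the particle method. Section 3 lists our assumptions and collects some general estimates. The mean-field flow is analysed in Section 4 and the particle method in Section 5. Section 6 contains conclusions, and the proofs of the lemmas are in the Appendix.

## 2 Gradient Flows For The Deconvolution Problem

### 2.1 Flow Definitions

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ its normalized Lebesgue measure. We write $\|\cdot\|$ for the $L^2$ norm, $\hat g(\xi)$ for Fourier coefficients, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $A$ be convolution with $a$, and let $\mu_n$ be the empirical measure of $Y_1,\dots,Y_n$.

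Fix a profile $\varphi>0$ and a bandwidth $h\in(0,1]$, and set $m(\xi)=\varphi(h\xi)$. Let $k$ be the kernel with Fourier coefficients $m$, let $K$ be convolution with $k$, and put $\|g\|_K^2=\sum_\xi m(\xi)|\hat g(\xi)|^2$. The misfit is
$$J(\rho)=\frac12\sum_{\xi\in\mathbb Z^d}\frac{m(\xi)}{|\hat a(\xi)|^2}\,|\hat a(\xi)\hat\rho(\xi)-\hat\mu_n(\xi)|^2 .$$
This is half the squared MMD between $A\rho$ and $\mu_n$, for the kernel with coefficients $m/|\hat a|^2$. Define the distributions
$$F=A^{-1}\mu_n,\qquad \zeta=F-f,$$
so that $J(\rho)=\frac12\|\rho-F\|_K^2$. The Wasserstein gradient flow of $J$ is
$$\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad v=v[\rho]:=-\nabla K(\rho-F),\qquad \rho(0)=\rho_0.\tag{2.1}$$
For $a=\delta_0$ this is the usual MMD flow towards $\mu_n$.

*Particle gradient descent* draws $x_1^0,\dots,x_P^0$ independently from $\rho_0$, and independently of the data. With step size $\tau$ it then iterates
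$$x_i^{l+1}=x_i^l-\frac\tau P\sum_{j=1}^P\nabla k(x_i^l-x_j^l)+\frac\tau n\sum_{j=1}^n\nabla k_a(x_i^l-Y_j),\tag{2.2}$$
where $k_a$ has Fourier coefficients $m/\hat a$.

If $m(\xi)=(1+\alpha|\xi|^{2s})^{-1}$, then $KA^{-1}$ is a Tikhonov regularized inverse of $A$ with fixed parameter $\alpha$. The stationary iterated Tikhonov method adds the increment $KA^{-1}(\mu_n-A\rho)$ to $\rho$. The flow (2.1) instead transports $\rho$ along the gradient of this increment.

### 2.2 Asymptotic Behaviour of the Flow

For $0<\kappa<1<R$ let $\mathcal F$ be the set of probability densities $g\ge\kappa$ with $\sum_\xi\langle\xi\rangle^{2\gamma}|\hat g(\xi)|^2\le R^2$. We measure the flow against the following standard lower bounds, in which $W_2$ is the quadratic Wasserstein distance; see also [18].

**Proposition 2.1.** *Let $\gamma>d/2$ and $|\hat a(\xi)|\le L\langle\xi\rangle^{-\beta}$. There is $c>0$ such that, for large $n$, all estimators $\tilde f$ and $\tilde\rho$ satisfy*
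$$\sup_{f\in\mathcal F}\mathbb E\|\tilde f-f\|^2\ge c\,n^{-\frac{2\gamma}{2\gamma+2\beta+d}},\qquad \sup_{f\in\mathcal F}\mathbb E\,W_2^2(\tilde\rho,f)\ge c\,n^{-\frac{2(\gamma+1)}{2\gamma+2\beta+d}}.$$

Suppose that $m(\xi)$ decays like $|h\xi|^{-2s}$. When (2.1) is linearized about the uniform density, the mode $\xi$ relaxes at rate $|\xi|^2m(\xi)$. This suggests the resolution and stopping time
$$N=n^{\frac1{2\gamma+2\beta+d}},\qquad T=h^{2s}N^{2s-2}.\tag{2.3}$$
The difficulty is that $T$ grows polynomially in $n$, whereas the standard stability estimates for (2.1) grow exponentially in time.

## 3 Main Assumptions and General Properties of the Flow

### 3.1 Assumptions

**Assumption 1.**

(i) The error law satisfies $L^{-1}\langle\xi\rangle^{-\beta}\le|\hat a(\xi)|\le L\langle\xi\rangle^{-\beta}$ with $\beta\ge0$.

(ii) The profile $\varphi\in C^\infty(\mathbb R^d)$ is even and $\varphi(0)=1$. For some $s\ge\beta+d/2+3$ and all multi-indices $\nu$,
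$$\varphi(y)\ge L^{-1}\langle y\rangle^{-2s},\qquad|\partial^\nu\varphi(y)|\le L_\nu\langle y\rangle^{-2s-|\nu|}.$$

(iii) Both $f$ and $\rho_0$ belong to $\mathcal F$, and $\gamma>d/2$.

Item (i) says that the problem is mildly ill-posed. Item (ii) covers the Matérn kernels and, for integer $s$, the Tikhonov symbol above. With $h=1$ it also covers the Riesz kernels $m(\xi)=|\xi|^{-2s}$, $\xi\neq0$. No relation between $s$ and $\gamma$ is imposed.

The constants $c$ and $C$, and those implied by $\lesssim$ and $\asymp$, depend only on the quantities in Assumption 1. Unless stated otherwise they do not depend on $h$, $n$, $f$ or $\rho_0$. By "$N$ large" we mean $N\ge N_0$, where $N_0$ may also depend on $h$. This always includes $hN\ge1$ and $T\ge1$.

### 3.2 Flow Properties

Set
$$\sigma=\min\{\gamma,\ d/2+3\},\qquad b=\beta+(d+1)/2,$$
and fix $\theta$ with $0<\theta<\min\{1,\sigma-d/2\}$. If $\gamma>d/2+2$ we also require $\theta<\sigma-d/2-2$. Item (ii) gives
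$$s\ge b,\qquad 2s-2-b\ge\sigma.\tag{3.1}$$

The kernels $k$ and $k_a$ are of class $C^3$. For fixed $h$, the field $v[\nu]$ is bounded in $C^2\cap H^{\sigma+1}$, uniformly over all probability measures $\nu$ and all data. Hence (2.1) has a unique global solution, given by characteristics. If $\rho(0)\in H^\sigma$, then $\rho\in C([0,\infty);H^\sigma)$ by linear transport theory [2, Ch. 3]. With $r=\rho-F$ and $E=\|r\|_K^2$ we have $\hat r(0)=0$ and
$$E'(t)=-2\int\rho\,|v|^2.\tag{3.2}$$

Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_j=\chi(2^{-j}D)$, $\Delta_j=S_j-S_{j-1}$ and $g_j=\Delta_jg$, so that $g=\hat g(0)+\sum_{j\ge0}g_j$. We use Bernstein's inequality $\|\nabla^lg_j\|_\infty\lesssim2^{j(l+d/2)}\|g_j\|$.

If the symbol $p(2^j\cdot)$ lies in a bounded subset of $C_c^\infty$, then $p(D)$ is convolution with a rescaled Schwartz function. This gives the commutator bounds (cf. [2, Lemma 2.97])
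$$\|[p(D),w]g\|\lesssim2^{-j\theta}\|w\|_{C^\theta}\|g\|,\qquad\|[p(D),w]g\|\lesssim2^{-j}\|\nabla w\|_\infty\|g\|.\tag{3.3}$$

The randomness of the data enters mainly through the following estimate.

**Lemma 1 (Noise).** *Let Assumption 1 hold. There is a constant $z$ such that, with probability at least $1-\exp(-N^d)$,*
$$\|\langle D/N\rangle^{-b}\zeta\|\le zN^{-\gamma}.\tag{3.4}$$

Our frequency envelope, and the associated seminorm, are
$$\omega_j=\begin{cases}2^{-j\gamma},&2^j\le N,\\ N^{-\gamma}(2^j/N)^{-\sigma},&2^j>N,\end{cases}\qquad\|g\|_\omega=\sup_{j\ge0}\frac{\|g_j\|}{\omega_j}.$$
Note that $2^{-j\gamma}\le\omega_j\le2^{-j\sigma}$ and $2^{-\gamma}\le\omega_{j+1}/\omega_j\le2^{-\sigma}$. In particular $\|g\|_\omega\lesssim1$ on $\mathcal F$.

The relaxation rate at frequency $M$ is $\lambda(M)=M^2\langle hM\rangle^{-2s}$. We write $\lambda_j=\lambda(2^j)$ and $m_j=\langle h2^j\rangle^{-2s}$.

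Under (3.4) we have $\|\zeta_j\|\lesssim N^{-\gamma}\max\{1,2^j/N\}^b$. For $2^j>N$ we also have $\lambda_jT\asymp(2^j/N)^{2-2s}$. By (3.1),
$$\|\zeta_j\|\lesssim\omega_j\quad(2^j\le N),\qquad\lambda_jT\|\zeta_j\|\lesssim\omega_j\quad(2^j>N).\tag{3.5}$$
Thus the part of the noise which the flow can absorb before time $T$ lies below the envelope.

## 4 Asymptotic Analysis of the Mean-Field Flow

### 4.1 Initialization Near the Truth

**Theorem 1.** *Let Assumption 1 hold and fix any $h\in(0,1]$. There are $\delta>0$, $C$ and $n_0$, which may depend on $h$, with the following property. If $n\ge n_0$ and $\|\rho_0-f\|_K\le\delta$, then the flow (2.1), stopped at the time $T$ of (2.3), satisfies*
$$\|\rho(T)-f\|\le C\,n^{-\frac\gamma{2\gamma+2\beta+d}}\tag{4.1}$$
*with probability at least $1-\exp(-n^{d/(2\gamma+2\beta+d)})$.*

**Remark 4.1.**

- (i) The radius $\delta$ does not shrink with $n$. The same kernel gives the minimax rate for every $\gamma>d/2$, so the method does not saturate.
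- (ii) For exact data, $\zeta=0$, the bound (3.4) holds for every $N$. Lemma 4 below then gives $\|\rho(t)-f\|\le C_h\,t^{-\gamma/(2s-2)}$ for large $t$, assuming only $f\in H^\gamma$. In [7] this rate requires $f\in H^{\gamma+s}$. On the other hand, [7] covers all $s>1$, whereas we assume $s\ge d/2+3$. $\diamond$

The proof rests on two deterministic estimates, each of which supplies the hypotheses of the other.

**Lemma 2 (Propagation of regularity).** *Let Assumption 1 and (3.4) hold, with $N$ large. Let $\rho$ solve (2.1) from a probability density $\rho(0)\in H^\sigma$ with $\|\rho(0)\|_\omega\le R_1$. Suppose that on $[0,t_*]$, where $t_*\le T$,*
$$\rho\ge\kappa_1>0,\qquad\|\rho\|_{C^\theta}\le Q,\qquad\int_0^{t_*}\|\nabla v\|_\infty\,dt\le V.$$
*Then $\|\rho(t)\|_\omega\le B$ on $[0,t_*]$. The constant $B\ge\max\{1,R_1\}$ depends on $\kappa_1,Q,V,R_1$, but not on $h$, $N$ or $t_*$.*

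To state the second estimate, put
$$\mathcal E(M)=\langle hM\rangle^{-2s}M^{-2\gamma},\qquad\Lambda(M)=\min\{M,1/h\}^2,$$
$$\epsilon(M)=\sum_{2^j\ge M}(1+j)\,\Lambda(2^j)\,2^{-j(\sigma-d/2)}.$$
For fixed $h$ we have $\epsilon(M)\to0$ as $M\to\infty$. If $\gamma>d/2+2$, this convergence is uniform in $h$. We write $\Pi_M$ for the projection onto the frequencies $|\xi|\le M$.

**Lemma 3 (Decay of the misfit).** *Let Assumption 1 and (3.4) hold, and let $\|\rho(t)\|_\omega\le B$ on $[0,t_*]$, where $t_*\le T$. There is $\Theta=\Theta(B)$ with the following property. Suppose that $E(0)\le\Theta\,\mathcal E(M_0)$ for a power of two $M_0$, and that $N$ is large, depending also on $M_0$. Then, with implied constants depending on $B$:*

*(i) $\|\rho(t)-f\|_{C^\theta}\lesssim M_0^{\theta+d/2-\sigma}$ on $[0,t_*]$.*

*(ii) If also $\rho\ge\kappa/2$ on $[0,t_*]$, then $\int_0^{t_*}\|\nabla v\|_\infty\,dt\lesssim\epsilon(M_0)$. Moreover, for $T/2\le t\le t_*$,*
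$$\|\rho(t)-f\|\lesssim N^{-\gamma},\qquad\|\rho(t)-f\|_{\dot H^{-1}}\lesssim N^{-\gamma-1}+\|\Pi_N\zeta\|_{\dot H^{-1}}.\tag{4.2}$$

A continuity argument combines the two lemmas.

**Lemma 4 (Local convergence).** *Let Assumption 1 hold. For every $R_1$ there is $\delta>0$ with the following property. Let (3.4) hold with $N$ large, and let $\rho(0)\in H^\sigma$ be a probability density with $\|\rho(0)\|_\omega\le R_1$ and $\|\rho(0)-f\|_K\le\delta$. Then*
$$\rho\ge\kappa/2\ \text{ on }[0,T],\qquad\int_0^T\|\nabla v\|_\infty\,dt\le1,$$
*and (4.2) holds on $[T/2,T]$. If $\gamma>d/2+2$, then $\delta$ does not depend on $h$.*

Theorem 1 follows from Lemmas 1 and 4, since $\|\rho_0\|_\omega\lesssim1$.

### 4.2 Arbitrary Initialization

**Theorem 2.** *Let Assumption 1 hold with $\gamma>d/2+2$. There is $h_0>0$, independent of $n$, $f$ and $\rho_0$, such that for each $h\le h_0$ the conclusion of Theorem 1 holds for all $f,\rho_0\in\mathcal F$. In particular the flow may be started from the uniform density.*

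For small $h$ the early part of the trajectory is close to a solution of the porous medium equation
$$\partial_t\varrho=\operatorname{div}\big(\varrho\,\nabla(\varrho-f)\big),\qquad\varrho(0)=\rho_0.\tag{4.3}$$
This limit is familiar from blob methods for diffusion [5, 17]. We need it in a strong norm, and with constants which do not grow in time.

**Lemma 5 (Limit equation).** *Under the assumptions of Theorem 2, equation (4.3) has a global classical solution. For all $t\ge0$ it satisfies*
$$\varrho(t)\ge c,\qquad\|\varrho(t)\|_{C^{2,\theta}}\le C,\qquad\|\varrho(t)-f\|_{C^2}\le Ce^{-ct}.$$

**Lemma 6 (Initial phase).** *Under the assumptions of Theorem 2 there is $R_1$ with the following property. For each $\delta>0$ there are $t_0$ and $h_0$ such that, if $h\le h_0$, $N$ is large and (3.4) holds, then*
$$\|\rho(t_0)\|_\omega\le R_1,\qquad\|\rho(t_0)-f\|_K\le\delta,\qquad\int_0^{t_0}\|\nabla v\|_\infty\,dt\lesssim1.$$

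To prove Theorem 2, take $R_1$ from Lemma 6. Then take $\delta$ from Lemma 4; it does not depend on $h$. Finally take $t_0$ and $h_0$ from Lemma 6. For large $n$ we have $T-t_0\in[T/2,T]$, so Lemma 4 applies to the flow restarted at $t_0$.

In the setting of either theorem we have now shown that, on the event (3.4),
$$\rho(T)\ge\kappa/2,\qquad\int_0^T\|\nabla v\|_\infty\,dt\lesssim1,\qquad\text{and (4.2) holds at }t=T.\tag{4.4}$$

## 5 Asymptotic Analysis of Particle Gradient Descent

In this section constants may depend on $h$. Assume that $T/\tau$ is an integer, and let $\rho^P$ be the empirical measure of the particles (2.2) after $T/\tau$ steps.

**Theorem 3.** *Let the assumptions of Theorem 1 or of Theorem 2 hold. Put $q=(\gamma+1)(d+6)+8s+4d$, and let $P\ge N^q$ and $\tau\le N^{-q}$. Then, for large $n$,*
$$\mathbb E\|\Pi_N\rho^P-f\|^2\le C\,n^{-\frac{2\gamma}{2\gamma+2\beta+d}}.$$
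*If $2\beta+d>2$, then the particle cloud itself satisfies*
$$\mathbb E\,W_2^2(\rho^P,f)\le C\,n^{-\frac{2(\gamma+1)}{2\gamma+2\beta+d}}.$$

Both rates match Proposition 2.1. The number of kernel evaluations can be taken polynomial in $n$.

For the proof, let $x_i(t)$ be the linear interpolation of (2.2), lifted to $\mathbb R^d$. Let $y_i(t)$ solve $\dot y_i=v[\rho(t)](y_i)$ with $y_i(0)=x_i^0$, and let $\bar\rho(t)$ be the empirical measure of the $y_i(t)$. Given the data, the $y_i(t)$ are i.i.d. with law $\rho(t)$. Define
$$e_i=x_i-y_i,\qquad|e|^2=\frac1P\sum_i|e_i|^2,\qquad H=\tau T+\int_0^T\|\nabla K(\bar\rho-\rho)\|_\infty\,dt.$$

The next lemma avoids exponential growth in $T$, because the interaction part of the Hessian of the misfit is nonnegative. This observation is used for shallow neural networks in [13].

**Lemma 7 (Particle error).** *Suppose that (4.4) holds. There is $c>0$ such that $H\le c/T$ implies $|e(T)|\le CH$. Moreover, given the data, $\mathbb EH\le CT(\tau+P^{-1/2})$.*

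The deduction of Theorem 3 from this lemma is given in the Appendix.

## 6 Conclusions

- The MMD gradient flow, stopped early, is a minimax optimal method for density estimation and for mildly ill-posed deconvolution. It needs no penalty, and its kernel is independent of the sample size.
- For every admissible kernel this holds in a fixed neighbourhood of the truth. If $\gamma>d/2+2$ and the bandwidth is small, it holds from every initial density in the class.
- The same accuracy is reached with polynomially many particles and steps. We have not tried to optimize the exponent $q$.
- Our stopping time uses the smoothness $\gamma$, and we work with positive densities on the torus. We make no claim about global convergence for an arbitrary bandwidth.

## Appendix

*Proof of Proposition 2.1.* Let $\Xi$ contain one point from each pair $\pm\xi$ with $N\le|\xi|\le2N$, so that $|\Xi|\asymp N^d$. For $u\in\{0,1\}^\Xi$ put
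$$f_u=1+\varepsilon N^{-\gamma-d/2}\sum_{\xi\in\Xi}u_\xi\cos(\xi\cdot x).$$
For small $\varepsilon$ these densities lie in $\mathcal F$ and are at most $2$. The Kullback–Leibler divergence of the data law under $f_u$ from that under $f_0=1$ is at most $n\|Af_u-1\|^2\lesssim\varepsilon^2N^d$.

The Varshamov–Gilbert lemma gives $\exp(cN^d)$ of the $f_u$, including $f_0$, which are pairwise separated by $c\varepsilon N^{-\gamma}$ in $L^2$. They are then separated by $c\varepsilon N^{-\gamma-1}$ in $\dot H^{-1}$. For bounded densities $W_2$ dominates a multiple of the $\dot H^{-1}$ distance [19]. Both claims follow from [22, Theorem 2.5] when $\varepsilon$ is small. $\square$

*Proof of Lemma 1.* Write $\langle D/N\rangle^{-b}\zeta=n^{-1}\sum_iW_i$, where
$$W_i=\langle D/N\rangle^{-b}A^{-1}(\delta_{Y_i}-Af).$$
The $W_i$ are i.i.d. and centred in $L^2$. Since $2b-2\beta=d+1$, they satisfy $\|W_i\|\le U$ with $U\lesssim N^{\beta+d/2}$.

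The multiplier $\langle D/N\rangle^{-b}A^{-1}$ has norm $\lesssim N^\beta$, and $Af$ is bounded. Hence
$$\varsigma^2:=\sup_{\|u\|\le1}\mathbb E\langle W_1,u\rangle^2\lesssim N^{2\beta}.$$
Let $Z=\|\sum_iW_i\|$, so that $\mathbb EZ\le\sqrt n\,U$. Bousquet's inequality [4] shows that, with probability at least $1-e^{-x}$,
$$Z\le2\,\mathbb EZ+\varsigma\sqrt{2nx}+2Ux.$$
Take $x=N^d$. Since $\sqrt n=N^{\gamma+\beta+d/2}\ge N^d$, each term on the right is $\lesssim nN^{-\gamma}$. $\square$

*Proof of Lemma 2.* Here constants may depend on $\kappa_1$ and $Q$. Let $B(t)=\sup_{t'\le t}\|\rho(t')\|_\omega$, which is finite because $\rho\in C([0,t];H^\sigma)$.

Fix $j\ge j_0$, where $j_0\ge6$ is chosen below. Let $p=\Delta_j(K/m_j)^{1/2}$. By Assumption 1 (ii), the bounds (3.3) apply to $p$, uniformly in $j$ and $h$. The quantity $X=\|p\rho\|$ satisfies $X\asymp\|\rho_j\|$ and
$$\tfrac12(X^2)'=\int\rho\,v\cdot\nabla p^2\rho.$$
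For any $g$ write $g^\flat=S_{j-5}g$ and $g^\sharp=g-g^\flat$. We split $\rho v=\rho^\flat v+\rho^\sharp v^\sharp+\rho^\sharp v^\flat$, and call the resulting integrals $I_1$, $I_2$ and $I_3$.

Put $\tilde\Delta=\sum_{|l-j|\le2}\Delta_l$. It is the identity on the frequencies $2^{j-2}\le|\xi|\le2^{j+2}$, and $\|\tilde\Delta\rho\|\lesssim B(t)\omega_j$.

Consider $I_1$. Let $w=\Delta_j\nabla K\rho$, so that $\nabla p^2\rho=m_j^{-1}\Delta_jw$ and $\|w\|\asymp2^jm_jX$. The frequencies of $\rho^\flat$ are at most $2^{j-4}$, so $v$ may be replaced by $\tilde\Delta v$. Therefore
$$m_jI_1=-\int\rho^\flat|w|^2-\int[\Delta_j,\rho^\flat]\tilde\Delta\nabla K\rho\cdot w+\int\rho^\flat\,\tilde\Delta\nabla KF\cdot\Delta_jw.$$
Since $\|\rho^\sharp\|_\infty\lesssim2^{-j\theta}Q$, we have $\rho^\flat\ge\kappa_1/2$ when $j_0$ is large. By (3.3),
$$I_1\le-c\lambda_jX^2+C\lambda_jX\big(2^{-j\theta}B(t)\omega_j+\|\tilde\Delta F\|\big).$$

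For $I_2$ we use $\|v^\sharp\|_\infty\lesssim2^{-j}\|\nabla v\|_\infty$ and $\|\rho^\sharp\|\le\sum_{l\ge j-4}\|\rho_l\|\lesssim B(t)\omega_j$. This gives
$$|I_2|\lesssim\|\nabla v\|_\infty B(t)\,\omega_jX.$$

In $I_3$, frequency localization allows us to replace $\rho^\sharp$ by $\tilde\Delta\rho$. Moving one factor $p$ across the integral, we obtain
$$I_3=-\frac12\int(\operatorname{div}v^\flat)(p\rho)^2+\int[p,v^\flat]\tilde\Delta\rho\cdot\nabla p\rho.$$
By (3.3), $I_3$ obeys the same bound as $I_2$.

Altogether,
$$X'\le-c\lambda_jX+C\lambda_j\big(2^{-j\theta}B(t)\omega_j+\|\tilde\Delta F\|\big)+C\|\nabla v\|_\infty B(t)\omega_j.$$
Integrating, we find
$$X(t)\le X(0)+C2^{-j\theta}B(t)\omega_j+C\min\{1,\lambda_jT\}\|\tilde\Delta F\|+C\omega_j\int_0^t\|\nabla v\|_\infty B\,dt'.$$
The third term is $\lesssim\omega_j$, by $F=f+\zeta$ and (3.5). Choose $j_0$ so large that the second term contributes at most $\frac12B(t)$ to $\|\rho_j\|/\omega_j$. For $j<j_0$ use $\|\rho_j\|\lesssim Q$. Taking suprema gives
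$$B(t)\le C(1+R_1)+C\int_0^t\|\nabla v\|_\infty B\,dt',$$
and Gronwall's inequality completes the proof. $\square$

*Proof of Lemma 3.* Here constants may depend on $B$. Let $1\le M\le N$. Since $\|\rho-f\|_\omega\lesssim1$,
$$\|(I-\Pi_M)(\rho-f)\|\lesssim M^{-\gamma}.\tag{A.1}$$
Since $s\ge b$ and $hN\ge1$, we have $m(\xi)\langle\xi/N\rangle^{2b}\lesssim\langle hM\rangle^{-2s}$ for $|\xi|\ge M$. By (3.4),
$$\sum_{|\xi|\ge M}m|\hat\zeta|^2\lesssim\langle hM\rangle^{-2s}N^{-2\gamma}.\tag{A.2}$$
Hence we may fix $\Theta$ so that
$$\sum_{|\xi|>M}m|\hat r|^2\le\tfrac12\Theta\,\mathcal E(M)\qquad\text{for all }1\le M\le N.\tag{A.3}$$

Whenever $E(t)\le\Theta\mathcal E(M)$, we have $\|\Pi_Mr\|^2\lesssim\langle hM\rangle^{2s}E\lesssim M^{-2\gamma}$. Also $\|\Pi_M\zeta\|\lesssim N^{-\gamma}$. With (A.1) this gives
$$\|\rho(t)-f\|\lesssim M^{-\gamma}.\tag{A.4}$$

To prove (i), note that $E$ is nonincreasing, so (A.4) holds with $M=M_0$. Bernstein's inequality yields
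$$\|\rho-f\|_{C^\theta}\lesssim\sum_j2^{j(\theta+d/2)}\min\{M_0^{-\gamma},2^{-j\sigma}\}\lesssim M_0^{\theta+d/2-\sigma}.$$

To prove (ii), let $\ell(M)=\min\{1,\lambda(M)\}$. For $1\le|\xi|\le M$ we have $|\xi|^2m(\xi)\gtrsim\ell(M)$. By (3.2) and (A.3),
$$E\ge\Theta\mathcal E(M)\quad\Longrightarrow\quad E'\le-\kappa\sum_\xi|\xi|^2m^2|\hat r|^2\le-c\,\ell(M)E.\tag{A.5}$$

Let $M_*$ be the power of two in $(c_1N/2,c_1N]$, where $c_1\le1$ is chosen below. For dyadic $M$ with $M_0\le M<M_*$, let *phase $M$* be the time interval on which $\Theta\mathcal E(2M)<E\le\Theta\mathcal E(M)$. Let phase $M_*$ be the interval on which $E\le\Theta\mathcal E(M_*)$.

Since $\mathcal E(M)\asymp\mathcal E(2M)$, (A.5) shows that each phase $M<M_*$ has length $\lesssim1/\ell(M)\lesssim1+h^{2s}M^{2s-2}$. These phases therefore have total length at most $C\log N+Cc_1^{2s-2}T$. This is less than $T/2$ if $c_1$ is small and $N$ is large. Phase $M_*$ has length at most $T\lesssim1/\ell(M_*)$. Thus every phase $M$ has length $\lesssim1/\ell(M)$.

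Every $t\in[T/2,t_*]$ lies in phase $M_*$, so (A.4) gives the first bound in (4.2). For large $N$ we have $\ell(M_*)=\lambda(M_*)$, and hence
$$\|\Pi_{M_*}r\|_{\dot H^{-1}}^2\lesssim E/\ell(M_*)\lesssim M_*^{-2\gamma-2}.$$
Together with (A.1) this gives the second bound in (4.2).

It remains to integrate $\|\nabla v\|_\infty\le\sum_j\|\nabla v_j\|_\infty$ over phase $M$. The blocks with $2^j\le M$ contribute $\lesssim M^{1+d/2}\|v\|$. By (3.2), the integral of $\|v\|^2$ over the phase is $\lesssim\mathcal E(M)$. By the Cauchy–Schwarz inequality, these blocks contribute in total
$$\lesssim M^{1+d/2}\Big(\frac{\mathcal E(M)}{\ell(M)}\Big)^{1/2}=M^{d/2-\gamma}\Big(\frac{\lambda(M)}{\ell(M)}\Big)^{1/2}\lesssim\Lambda(M)M^{d/2-\sigma}.$$

A block with $2^j>M$ contributes $\lesssim2^{jd/2}\lambda_j(\omega_j+\|\zeta_j\|)/\ell(M)$. We claim that $\lambda_j/\ell(M)\lesssim\Lambda(2^j)$.

- If $M\le1/h$, then $\ell(M)\asymp1$ and $\lambda_j\lesssim\Lambda(2^j)$.
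- If $M>1/h$, then $\lambda_j\lesssim\lambda(M)$ and $\lambda_j\lesssim\Lambda(2^j)$, which covers both values of $\ell(M)$.

We also have $1/\ell(M)\lesssim T$. So (3.5) shows that the block contributes $\lesssim\Lambda(2^j)2^{jd/2}\omega_j$.

The integral over phase $M$ is therefore $\lesssim\sum_{2^j\ge M}\Lambda(2^j)2^{-j(\sigma-d/2)}$. Summing over the phases gives the bound $\epsilon(M_0)$. $\square$

*Proof of Lemma 4.* Let $Q=1+\sup_{g\in\mathcal F}\|g\|_{C^\theta}$. Let $B$ be the constant of Lemma 2 for $\kappa_1=\kappa/2$, $V=1$ and these $Q$ and $R_1$.

Choose $M_0$ so large that the bounds of Lemma 3 give $\|\rho-f\|_{C^\theta}\le\kappa/4$ and $\int\|\nabla v\|_\infty\le1/2$. If $\gamma>d/2+2$, then $M_0$ does not depend on $h$. Put
$$\delta^2=\tfrac14\Theta\langle M_0\rangle^{-2s}M_0^{-2\gamma}.$$
By (A.2) with $M=1$, we have $E(0)\le2\delta^2+CN^{-2\gamma}\le\Theta\mathcal E(M_0)$ for large $N$.

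Consider the three conditions
$$\rho\ge\kappa/2,\qquad\|\rho\|_{C^\theta}\le Q,\qquad\int_0^t\|\nabla v\|_\infty\,dt'\le1.$$
By Lemma 3 (i) with $t_*=0$, they hold strictly at $t=0$. If they hold on $[0,t_*]$, then Lemmas 2 and 3 show that they hold strictly there. By continuity they hold on $[0,T]$, and Lemma 3 gives (4.2). $\square$

*Proof of Lemma 5.* The class $\mathcal F$ is bounded in $C^{2,\theta}$. The function $u=f-\varrho$ has mean zero and solves
$$\partial_tu=\operatorname{div}(\varrho\nabla u).$$
The maximum principle gives $|u|\le\|f-\rho_0\|_\infty\lesssim1$. Applied to (4.3), it gives $\varrho\ge\kappa\exp(-t\|\Delta f\|_\infty)$. So the equation is uniformly parabolic on bounded time intervals.

The De Giorgi–Nash estimate, followed by the Schauder estimates in divergence and nondivergence form [15], bounds $u$ in $C^{2,\theta}$. The bound depends only on the upper and lower bounds for $\varrho$ and on the $C^{2,\theta}$ norms of $f$ and $\rho_0$. Hence the local classical solution is global. These estimates are local in time, so the bound is uniform once $\varrho$ has a uniform lower bound.

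We first prove decay in $L^2$. Let $\Psi(u)=\int_0^u(\kappa-y)_+^{1/2}\,dy$. On the range of $u$ we have $u\Psi(u)\ge cu^2$. Since $u$ has mean zero, Poincaré's inequality gives
$$c\|u\|^2\le\int u\Psi(u)\le\|u\|\,\|\nabla\Psi(u)\|.$$
Since $\varrho\ge(\kappa-u)_+$,
$$-\frac12\frac d{dt}\|u\|^2=\int\varrho|\nabla u|^2\ge\|\nabla\Psi(u)\|^2\ge c^2\|u\|^2.$$
Thus $\|u(t)\|\le Ce^{-ct}$.

Next we use De Giorgi's iteration. For $t_1\ge1$ put $\tau_i=t_1-2^{-i}$ and $l_i=\kappa/2-2^{-i-2}\kappa$. Let $Z_i$ be the measure of the set $\{u>l_i\}$ in $(\tau_i,t_1+1)\times\mathbb T^d$.

Test the equation with $(u-l_i)_+$ and average over starting times in $(\tau_i,\tau_{i+1})$. On the interval $(\tau_{i+1},t_1+1)$ this gives
$$\sup_t\|(u-l_i)_+\|^2+\iint\varrho\,|\nabla(u-l_i)_+|^2\lesssim2^iZ_i.$$
Let $w=\min\{(u-l_i)_+,\kappa/4\}$. Where $\nabla w\ne0$ we have $u\le3\kappa/4$, and so $\varrho\ge\kappa/4$. The parabolic Sobolev inequality therefore gives
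$$\|w\|_{L^{2(d+2)/d}_{t,x}}^2\lesssim2^iZ_i.$$
Since $w\ge2^{-i-3}\kappa$ on $\{u>l_{i+1}\}$, we obtain $Z_{i+1}\le C^{i+1}Z_i^{1+2/d}$.

Also $Z_0\lesssim e^{-ct_1}$, by the decay in $L^2$. So $Z_i\to0$ whenever $t_1$ exceeds a fixed constant. Thus $u\le\kappa/2$, and $\varrho\ge\kappa/2$, at all later times.

This proves the uniform lower bound, and with it the uniform bound in $C^{2,\theta}$. Interpolation with the decay in $L^2$ gives the decay in $C^2$. $\square$

*Proof of Lemma 6.* By Lemma 5 there are constants $\kappa_2>0$, $Q_2$ and $V_2$ such that
$$\varrho\ge\kappa_2,\qquad\|\varrho\|_{C^\theta}\le Q_2,\qquad\int_0^\infty\|\nabla^2(\varrho-f)\|_\infty\,dt\le V_2.$$
Let $R_1$ be the constant $B$ of Lemma 2 for the initial data in $\mathcal F$ and the conditions
$$\rho\ge\kappa_2/2,\qquad\|\rho\|_{C^\theta}\le Q_2+1,\qquad\int_0^t\|\nabla v\|_\infty\,dt'\le V_2+1.\tag{A.6}$$
It does not depend on $\delta$. Choose $t_0$ such that $\|\varrho(t_0)-f\|_K\le\delta/2$ for all $h$. This is possible because $\|\cdot\|_K\lesssim\|\cdot\|$. Take $N$ so large that $t_0\le T$.

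The conditions (A.6) hold strictly at $t=0$. Suppose that they hold on $[0,t_*]$ with $t_*\le t_0$. Then $\|\rho\|_\omega\le R_1$ there, so $\rho$ is bounded in $C^{2,\theta}$.

Put $g=(K-I)(\rho-f)-K\zeta$, so that $v=-\nabla(\rho-f+g)$. By Bernstein's inequality and (3.4),
$$\|g\|_{C^2}\le\varepsilon:=C\sum_j2^{j(2+d/2-\sigma)}\sup_{|\xi|\le2^{j+1}}|\varphi(h\xi)-1|+C_hN^{-\gamma}.$$
The sum tends to zero as $h\to0$, by dominated convergence. So $\varepsilon$ is as small as we wish if we take $h$ small and then $N$ large.

The difference $w=\rho-\varrho$ satisfies $w(0)=0$ and
$$\partial_tw=\operatorname{div}\big(\rho\nabla w+w\nabla(\varrho-f)+\rho\nabla g\big).$$
Testing with $w$ and using $\rho\ge\kappa_2/2$ gives $\frac d{dt}\|w\|^2\le C\|w\|^2+C\varepsilon^2$. Hence $\|w\|\le C_{t_0}\varepsilon$. By interpolation with the bound in $C^{2,\theta}$, we get $\|w\|_{C^2}\le C_{t_0}\varepsilon^c$.

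Now $\nabla v=-\nabla^2(\varrho-f+w+g)$. So for small $\varepsilon$ the conditions (A.6) hold strictly on $[0,t_*]$, and by continuity they hold on $[0,t_0]$. For small $\varepsilon$ we also have $\|w(t_0)\|_K\le\delta/2$. $\square$

*Proof of Lemma 7.* Let $\rho^P(t)$ be the empirical measure of the $x_i(t)$. Each particle moves by $O(\tau)$ in one step, and $\nabla k$ and $\nabla k_a$ are Lipschitz. Hence $\dot x_i=v[\rho^P(t)](x_i)+O(\tau)$. Writing $v=v[\rho(t)]$, we obtain
$$\dot e_i=v(x_i)-v(y_i)-\nabla K(\rho^P-\bar\rho)(x_i)-\nabla K(\bar\rho-\rho)(x_i)+O(\tau).$$
Since $k\in C^3$ and $x_i-y_j=x_i-x_j+e_j$, Taylor's formula gives
$$-\nabla K(\rho^P-\bar\rho)(x_i)=\frac1P\sum_j\nabla^2k(x_i-x_j)\,e_j+O(|e|^2).$$
The linear term has a favourable sign:
$$\sum_{i,j}e_i\cdot\nabla^2k(x_i-x_j)\,e_j=-\sum_\xi m(\xi)\Big|\sum_j(\xi\cdot e_j)\exp(-\mathrm i\,\xi\cdot x_j)\Big|^2\le0.$$
Therefore
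$$\frac d{dt}|e|\le\big(\|\nabla v\|_\infty+C|e|\big)|e|+\|\nabla K(\bar\rho-\rho)\|_\infty+C\tau.$$
As long as $|e|\le1/T$, Gronwall's inequality and (4.4) give $|e|\le CH$. If $H\le c/T$ with $c$ small, this bound therefore persists up to time $T$.

Finally, each Fourier coefficient of $\bar\rho-\rho$ has mean square at most $1/P$. Hence
$$\mathbb E\|\nabla K(\bar\rho-\rho)\|_\infty\le P^{-1/2}\sum_\xi|\xi|\,m(\xi)\le CP^{-1/2}.\qquad\square$$

*Proof of Theorem 3.* Let $u=cN^{-(2s+\gamma+1+d/2)}$. Since $T\le N^{2s}$, we have $u\le c/T$. Let $G$ be the event that (3.4) holds and $H\le u$.

We have $q/2\ge4s+3\gamma+2d+3$. So Lemmas 1 and 7 and Markov's inequality give
$$\mathbb P(G^c)\lesssim\exp(-N^d)+N^{2s-q/2}/u\lesssim N^{-2\gamma-d-2}.$$
We always have $\|\Pi_N\rho^P-f\|^2\lesssim N^d$ and $W_2\lesssim1$. Thus $G^c$ contributes $O(N^{-2\gamma-2})$ to each expectation.

On $G$ we have (4.4) and $|e(T)|\lesssim u$. At time $T$,
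$$\|\Pi_N\rho^P-f\|\le\|\Pi_N(\rho^P-\bar\rho)\|+\|\Pi_N(\bar\rho-\rho)\|+\|\rho-f\|+\|(I-\Pi_N)f\|.$$
The first term is $\lesssim N^{1+d/2}u$. The second has mean square $\lesssim N^d/P$. The last two are $\lesssim N^{-\gamma}$. This proves the first bound.

For the second bound we use
$$W_2(\rho^P,f)\le|e(T)|+W_2(\bar\rho,\rho)+W_2(\rho,f).$$
Partitioning the torus into cubes of side comparable to $l=P^{-1/(d+4)}$ gives
$$\mathbb E\,W_2^2(\bar\rho,\rho)\lesssim l^2+(l^{-d}/P)^{1/2}\lesssim P^{-2/(d+4)}\le N^{-2\gamma-2}.$$
On $G$ both $\rho(T)$ and $f$ are at least $\kappa/2$. The Benamou–Brenier formula, applied to their linear interpolation, gives $W_2(\rho,f)\lesssim\|\rho-f\|_{\dot H^{-1}}$; see [19]. If $2\beta+d>2$, then
$$\mathbb E\|\Pi_N\zeta\|_{\dot H^{-1}}^2\lesssim\frac1n\sum_{0<|\xi|\le N}|\xi|^{2\beta-2}\lesssim N^{-2\gamma-2}.$$
The second bound now follows from (4.2). $\square$
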